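\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cY{\mathcal Y}\def\cS{\mathcal S}
\def\sA{\mathsf A}\def\sd{\mathsf d}
\def\dist{\operatorname{dist}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\fin{\hfill$\blacksquare$}

\title{Covariant localization on Cauchy surfaces of de Sitter and anti-de Sitter spacetime and the particles which admit it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which particles of de Sitter and anti-de Sitter spacetime possess a covariant and causal Born rule for position. By this we mean a covariant family of normalized POVMs on the spacelike Cauchy surfaces which agree wherever two surfaces overlap. In de Sitter spacetime of any dimension at least three, a unitary representation admits such a family if and only if it is tempered. In four-dimensional anti-de Sitter spacetime, the positive energy representation $D(E,s)$ admits one if and only if $E>2$ for $s=0$, $E>1$ for $s=1/2$, and $E>s+1$ for $s\ge1$. Thus, in four dimensions, the photon and the graviton are localizable when the cosmological constant is positive but not when it is negative, and light scalars are localizable in neither case. We also construct an explicit conserved probability current for heavy de Sitter scalars.
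\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The localization problem in the presence of a cosmological constant}

Newton and Wigner \cite{NW} and Wightman \cite{W} asked which irreducible representations of the Poincar\'e group carry a position observable. Their observables are projector valued, and Hegerfeldt \cite{H} showed that the resulting probabilities spread faster than light. Causality can be recovered with positive operator valued measures (POVMs). The relevant requirement, formulated by Castrigiano \cite{C17}, is that the probability of a region never exceeds that of its region of influence on another hypersurface. It is met by Dirac and Weyl fermions \cite{C17} and by massive scalars \cite{M,C24}, in particular through the currents of Gerlach, Gromes and Petzold \cite{GGP}.

De Rosa and Moretti \cite{DM} considered normalized POVMs on all spacelike Cauchy surfaces. They proved that causality follows as soon as the POVMs agree on the overlaps of the surfaces. The theory has since been extended to achronal sets \cite{C25,CDM1,CDM2}. All these results concern Minkowski spacetime.

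Particles can be defined as irreducible representations also in the other two maximally symmetric spacetimes, and there the localization problem is almost as old. For de Sitter spacetime it goes back to Philips and Wigner \cite{PW} and Hannabuss \cite{Ha}. Newton--Wigner operators were constructed in dimension two by Yokomizo and Barata \cite{YB} and in dimension three by Raszeja and Barata \cite{RB}, for both the principal and the complementary series. These operators depend on a frame, and \cite{YB} expressly leaves the covariance problem aside. For anti-de Sitter spacetime an early study is due to Fronsdal \cite{F}. El Gradechi and De Bi\`evre \cite{ED} noted the lack of a clear notion of spacetime localization and worked in phase space, with square integrable representations. Recently Burman, Krishnan and Parajuli \cite{BKP} introduced position operators of Newton--Wigner type in dimension three, using them for expectation values only.

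Apart from the classical Dirac current, we know of no answer in either spacetime to the following question.

\begin{center}
\emph{Which particles have position probabilities that are both covariant and causal?}
\end{center}

We call a representation \emph{localizable} if it carries a covariant family of POVMs of the kind introduced in \cite{DM} (Definition \ref{DEF}). With the curvature radius set to $1$, our results are the following.

\begin{itemize}
\item[(1)] \textbf{Theorem \ref{DS}}: \emph{A unitary representation of the de Sitter group, irreducible or not, is localizable if and only if it is tempered.} In particular, no covariant and causal substitute exists for the Newton--Wigner operators of the complementary series.
\item[(2)] \textbf{Theorem \ref{DSJ}}: \emph{Scalars of mass $m>n/2$ in $dS_{n+1}$ have an explicit covariant conserved probability current, which is timelike wherever it is not zero.}
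\item[(3)] \textbf{Theorem \ref{ADS}}: \emph{In $AdS_4$, the particle $D(E,s)$ is localizable if and only if $E>2$ for $s=0$, $E>1$ for $s=1/2$, and $E>s+1$ for $s\geq1$.}
\end{itemize}

The negative statements assume no field equation, no current and no regularity of the POVMs. In de Sitter spacetime, causality forces the POVMs to converge at future infinity, whose points have amenable stabilizers. In anti-de Sitter spacetime, it forces the ground state density to have a minimal tail at spatial infinity. For light scalars and for gauge particles this tail is not integrable.

\subsection{Plan of the work}
Section \ref{S2} introduces the geometry and the observables. Section \ref{S3} treats de Sitter spacetime. Section \ref{S4} states the anti-de Sitter classification and constructs the observables, and Section \ref{S5} excludes the remaining particles. Section \ref{S6} contains a discussion. Three technical proofs are deferred to Appendix \ref{APP}.

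\subsection{Notation and conventions}
The signature is $(-,+,\dots,+)$. Hilbert spaces are separable and representations are unitary and strongly continuous. $\cH^\infty$ is the Fr\'echet space of smooth vectors. Sesquilinear forms are linear in the second entry, and $J[\psi]:=J(\psi,\psi)$. A vector valued Hermitian form $J$ is \textbf{causal} if every $J[\psi]$ lies in the closed future cone. A representation is \textbf{tempered} if it is weakly contained in the regular representation.

POVMs are defined on Borel sets and are always normalized. We shall use the imprimitivity theorem for POVMs \cite{Ca}:
\begin{itemize}
\item[(I)] \emph{If a representation $U$ of a Lie group $G$ carries a covariant POVM on $G/P$, with $P$ closed, then $U$ is a subrepresentation of a representation induced from $P$.}
\end{itemize}

\section{Cauchy localization observables and their causality}\label{S2}

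\subsection{The two spacetimes and their slices}
Let $h$ be the round metric of the unit sphere. In both cases the spacetime is $M=\mathcal I\times\cY^\circ$, where $\cY^\circ$ is the interior of a compact manifold $\cY$.
\begin{itemize}
\item For $dS_{n+1}$, $n\ge2$, we have $\mathcal I=(-\pi/2,\pi/2)$ and $\cY=S^n$. The metric is $(-dt^2+h)/\cos^2t$, and $G=\mathrm{Spin}_0(1,n+1)$.
\item For $AdS_4$ we have $\mathcal I=\bR$ and $\cY=\{(\delta,y_1,y_2,y_3)\in S^3:\delta\ge0\}$. The metric is $(-dt^2+h)/\delta^2$, and $G$ is the universal cover of $SO_0(2,3)$.
\end{itemize}
The isometric action of $G$ extends smoothly and conformally to $\overline{\mathcal I}\times\cY$. Two events $(t,y)$ and $(t',y')$ are causally related if and only if $|t-t'|\ge\dist(y,y')$.

A \textbf{slice} is the graph over $\cY^\circ$ of a smooth function $f:\cY\to\mathcal I$ with $\max_\cY|\nabla f|<1$. In de Sitter spacetime the slices are the smooth spacelike Cauchy surfaces. In anti-de Sitter spacetime they are the interiors of the spacelike Cauchy surfaces of the conformal completion. The family of slices is $G$-invariant. We often identify a subset of a slice with its projection to $\cY$.

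\subsection{Coherence implies causality}

\begin{definition}\label{DEF}
Let $U$ be a representation of $G$ on $\cH$. A \textbf{localization} of $U$ assigns a POVM $\sA_S$ to every slice $S$, in such a way that
\begin{itemize}
\item[(a)] $\sA_S(\Delta)=\sA_{S'}(\Delta)$ for all Borel sets $\Delta\subset S\cap S'$ (\textbf{coherence});
\item[(b)] $U_g\sA_S(\Delta)U_g^{-1}=\sA_{gS}(g\Delta)$ for all $g\in G$ (\textbf{covariance}).
\end{itemize}
$U$ is \textbf{localizable} if it has a localization.\fin
\end{definition}

This is the notion of \cite{DM}, with covariance added and absolute continuity dropped. The next statement is the counterpart of the causality theorem of \cite{DM}.

\begin{proposition}\label{CAUS}
Let $\sA$ be a localization, $S,S'$ slices, and $\Delta\subset S$ compact. Then
\begin{equation}\label{CC}
\sA_S(\Delta)\le\sA_{S'}\big((J^+(\Delta)\cup J^-(\Delta))\cap S'\big).
\end{equation}
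\end{proposition}
\begin{proof} See Appendix \ref{APP}.\end{proof}

Conversely, (\ref{CC}) and inner regularity give coherence. So Definition \ref{DEF} describes exactly the covariant and causal families of POVMs on slices.

\subsection{Two ways of producing localizations}
The first is the flux construction of \cite{DM,CDM1}.

\begin{proposition}\label{FLUX}
Let $\cD\subset\cH$ be a dense invariant subspace. Let $J$ be a covariant Hermitian form on $\cD$ with values in the smooth vector fields of $M$, causal at every point. Suppose that the flux of $J[\psi]$ through each slice is $\|\psi\|^2$. Then there is a localization for which $\langle\psi|\sA_S(\Delta)\psi\rangle$ is the flux of $J[\psi]$ through $\Delta$, for all $\psi\in\cD$.
\end{proposition}
\begin{proof} See Appendix \ref{APP}.\end{proof}

\begin{lemma}\label{TENS}
If $U$ is localizable and $U'$ is any representation, every subrepresentation of $U\otimes U'$ is localizable.
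\end{lemma}
\begin{proof}
Take $V^*(\sA_S(\Delta)\otimes I)V$, where $V$ is the inclusion of the invariant subspace.
\end{proof}

\section{Localizable systems in de Sitter spacetime}\label{S3}

\subsection{Localizability is equivalent to temperedness}

\begin{theorem}\label{DS}
Let $n\ge2$. A representation of $\mathrm{Spin}_0(1,n+1)$ is localizable in $dS_{n+1}$ if and only if it is tempered.
\end{theorem}

\begin{proof}
\emph{Necessity.} For $\varphi\in C(S^n)$ put $\Phi_S(\varphi):=\int_S\varphi(y)\,d\sA_S(t,y)$. Let $S,S'$ lie in the region $t>\pi/2-\epsilon$, and let $\varphi$ be real and $1$-Lipschitz. The region of influence on $S'$ of $\{\varphi\ge a\}\subset S$ is contained in $\{\varphi\ge a-\epsilon\}$. By (\ref{CC}),
\[
\sA_S(\{\varphi\ge a\})\le\sA_{S'}(\{\varphi\ge a-\epsilon\})\qquad(a\in\bR).
\]
Integration in $a$ gives $\Phi_S(\varphi)\le\Phi_{S'}(\varphi)+\epsilon I$. By symmetry, $\|\Phi_S(\varphi)-\Phi_{S'}(\varphi)\|\le\epsilon$.

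The maps $\Phi_S$ are contractions and Lipschitz functions are dense. Hence, for every $\varphi\in C(S^n)$, the operators $\Phi_S(\varphi)$ converge in norm to some $\Phi(\varphi)$ as $\min_St\to\pi/2$. The map $\Phi$ is positive and unital.

Every $g\in G$ is a homeomorphism of the compact cylinder and preserves its future boundary $\{\pi/2\}\times S^n$. Thus $gS$ tends uniformly to that boundary when $S$ does. Moreover, the $y$-component of $g^{-1}(t,y)$ tends uniformly to the boundary action $g^{-1}y$. Covariance of $\sA$ therefore yields $U_g\Phi(\varphi)U_g^{-1}=\Phi(\varphi\circ g^{-1})$.

By the Riesz theorem, $\Phi$ defines a covariant POVM on $S^n=G/P$, where $P$ is the minimal parabolic subgroup. By (I), $U\subset\mathrm{Ind}_P^G\sigma$ for some $\sigma$. Since $P$ is amenable, $\sigma$ is weakly contained in the regular representation of $P$. Induction preserves weak containment and carries the regular representation of $P$ to that of $G$ \cite[Appendices F, G]{BHV}. So $U$ is tempered.

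\emph{Sufficiency.} The inextendible light rays are the curves $t\mapsto(t,c(t))$, with $c$ a unit speed great circle. They form a compact $G$-space $\mathcal N$, namely the unit tangent bundle of $S^n$. Fix $\gamma_0\in\mathcal N$. For $\varphi\in C(\mathcal N)$, let $M_\varphi$ be multiplication by $g\mapsto\varphi(g\gamma_0)$ on $L^2(G)$. The left regular representation $\lambda$ satisfies $\lambda_gM_\varphi\lambda_g^{-1}=M_{\varphi\circ g^{-1}}$.

We now use an extension argument familiar from the theory of group boundaries \cite{KK}. Being tempered, $U$ is a nondegenerate representation of $C^*_r(G)$. It extends to the multiplier algebra, a $C^*$-algebra of operators on $L^2(G)$, and the extension maps $\lambda_g$ to $U_g$. By Arveson's theorem \cite[Theorem 7.5]{P}, it extends further to a unital completely positive map $\Theta$ on all bounded operators of $L^2(G)$. Each $\lambda_g$ lies in the multiplicative domain of $\Theta$ \cite[Theorem 3.18]{P}, so
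\[
\Theta(\lambda_gT\lambda_g^{-1})=U_g\Theta(T)U_g^{-1}\qquad\text{for all }T.
\]
Hence $\varphi\mapsto\Theta(M_\varphi)$ defines a covariant POVM $\mathsf B$ on $\mathcal N$.

A light ray crosses the graph of $f$ exactly once, because $t-f(c(t))$ has positive derivative and changes sign. The crossing point depends smoothly on the ray. Therefore
\begin{equation}\label{RAY}
\sA_S(\Delta):=\mathsf B(\{\gamma\in\mathcal N:\gamma\cap\Delta\neq\emptyset\})
\end{equation}
is a POVM on $S$. The family is covariant, and it is coherent because the right-hand side does not involve $S$.
\end{proof}

We combine this with the known list of irreducible representations \cite{K,EGPW}.

\begin{corollary}
The principal series and the discrete series are localizable. In $dS_4$ the latter includes the photon and the graviton. No complementary series representation is localizable. In particular, a scalar particle of mass $m>0$ in $dS_{n+1}$ is localizable if and only if $m\ge n/2$.
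\end{corollary}

\begin{remark}
Localization through the worldlines meeting a region was used in \cite{C25} with the timelike lines of Minkowski spacetime. The POVMs (\ref{RAY}) are absolutely continuous, as required in \cite{DM}. Indeed, $\mathsf B$ is covariant under the compact group $\mathrm{Spin}(n+1)$, which is transitive on $\mathcal N$, and the crossing map $\mathcal N\to S$ is a submersion.\fin
\end{remark}

\subsection{A probability current for heavy scalar particles}
Formula (\ref{RAY}) settles existence, but it is not explicit and it places the particle on a light ray. For heavy scalars there is a localization much closer to the flat theory.

View $dS_{n+1}$ as $\{x\in\bR^{1,n+1}:x\cdot x=1\}$. For $a\in\bC$, extend $\psi\in C^\infty(S^n)$ from the section $\xi^0=1$ to the future null cone, homogeneously of degree $-n/2-a$. This defines an action $\pi_a$ of $G$ on $C^\infty(S^n)$. For $a=i\nu$ with $\nu\in\bR$, it is the irreducible unitary representation on $L^2(S^n)$ of squared mass $n^2/4+\nu^2$. For a future null vector $l$ tangent at $x$, and $\Re a>0$, put
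\begin{align*}
F_a(x,l)&:=\int_{S^n}\psi(\xi)\,(x\cdot\xi)_+^{a}\,|l\cdot\xi|^{-n/2}\,d\xi,\\
F'_a(x,l)&:=\int_{S^n}\psi(\xi)\,(x\cdot\xi)_+^{a-1}\,|l\cdot\xi|^{1-n/2}\,d\xi .
\end{align*}
We write $\int dl$ for the Lorentz invariant integral, over the null directions at $x$, of a function homogeneous of degree $1-n$ in $l$.

\begin{theorem}\label{DSJ}
$F_a$ continues analytically to $\Re a>-1$, $a\ne0$. For real $\nu\neq0$ and a suitable $c_\nu>0$, the current
\begin{equation}\label{JDS}
J^\mu[\psi](x):=c_\nu\int l^\mu\,|F_{i\nu}(x,l)|^2\,dl
\end{equation}
is smooth, covariant, conserved, and future timelike wherever it is not zero. Its flux is a localization of $\pi_{i\nu}$.
\end{theorem}

\begin{proof}
Both integrands have degree $-n$ in $\xi$, so $F_a$ and $F_a'$ are covariant with respect to $\pi_a$. As $G$ is transitive on the pairs $(x,l)$, it suffices to continue them at $x=(0,e_1)$, $l=(1,e_2)$. In polar coordinates $(r,w)\in(0,\pi)\times S^{n-1}$ about $e_2$, the two kernels, including the measure, are
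\[
(w_1)_+^a(\sin r)^{a+n-1}(1-\cos r)^{-n/2},\qquad
(w_1)_+^{a-1}(\sin r)^{a+n-2}(1-\cos r)^{1-n/2}.
\]
For $\Re a>-1$, the only factors which may fail to be integrable are $r^{a-1}$ in the first kernel and $(w_1)_+^{a-1}$ in the second. As distributions, both are holomorphic there except at $a=0$. By covariance, the continuations are smooth in $(x,l)$. Along a light ray,
\begin{equation}\label{DER}
\tfrac{d}{d\tau}F_a(x+\tau l,l)\big|_{\tau=0}=-aF'_a(x,l).
\end{equation}

If $x\cdot\xi>0$, write $\xi=(x\cdot\xi)(x+p)$, where $p$ is a future unit timelike vector at $x$. The kernels of $F_a$ and $F'_a$ become $(x\cdot\xi)^{a-n/2}$ times $|l\cdot p|^{-n/2}$ and $|l\cdot p|^{1-n/2}$, respectively. The integral $\int|l\cdot p|^{1-n/2}|l\cdot q|^{-n/2}dl$ is Lorentz invariant. It thus depends only on $p\cdot q$ and is symmetric in $p,q$. Fubini's theorem gives
\[
\int\overline{F'_a}\,F_b\,dl=\int\overline{F_a}\,F'_b\,dl
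\]
for $\Re a,\Re b>0$, and by continuation for $a=b=i\nu$.

The divergence of (\ref{JDS}) is $c_\nu$ times the $l$-integral of the derivative of $|F_{i\nu}|^2$ along light rays, as one sees in a frame parallel at $x$. By (\ref{DER}) and the last identity it is proportional to $i\nu+\overline{i\nu}=0$. Since $F_{i\nu}$ is continuous in $l$, the vector (\ref{JDS}) is future timelike or zero.

Slices are compact, so the flux does not depend on the slice. It is a continuous, invariant, nonnegative form on $C^\infty(S^n)$. It is not zero, as one sees by taking $\psi$ supported in $\{x\cdot\xi>0\}$. The module of $\mathrm{Spin}(n+1)$-finite vectors is irreducible, so by Schur's lemma the flux is a positive multiple of $\|\psi\|^2$. Fix $c_\nu$ accordingly and apply Proposition \ref{FLUX}.
\end{proof}

\begin{remark}
In the rest frame of $p+q$ one finds
\[
\int l^\mu|l\cdot p|^{-n/2}|l\cdot q|^{-n/2}dl=\mathrm{const}\cdot\frac{(p+q)^\mu}{(1-p\cdot q)^{n/2}}.
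\]
For $\psi$ supported in $\{x\cdot\xi>0\}$, this is the kernel of (\ref{JDS}) between the de Sitter plane waves $(x\cdot\xi)^{i\nu-n/2}$. For $n=3$ it is the causal kernel $K_{3/2}$ of the flat theory, which Castrigiano proved to be the maximal one \cite{C24}.\fin
\end{remark}

\section{Localizable particles in anti-de Sitter spacetime}\label{S4}

\subsection{Positive energy representations and the classification}
From now on $M=AdS_4$. The irreducible representations of $G$ with positive energy, other than the trivial one, are labelled by the lowest energy $E$ and by the spin $s$ of the ground states \cite{E}. They are the representations $D(E,s)$ with
\[
s=0,\ E\ge\tfrac12;\qquad s=\tfrac12,\ E\ge1;\qquad s\ge1,\ E\ge s+1 .
\]
For $s\geq1$, the $D(s+1,s)$ are the massless gauge particles. The \textbf{singletons} $D(\frac12,0)$ and $D(1,\frac12)$ consist of one multiplet of spin $j$ and energy $j+\frac12$ for each integer, respectively half-odd, $j\geq0$ \cite{FF}.

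\begin{theorem}\label{ADS}
$D(E,s)$ is localizable in $AdS_4$ if and only if
\[
s=0,\ E>2;\qquad\text{or}\qquad s=\tfrac12,\ E>1;\qquad\text{or}\qquad s\ge1,\ E>s+1 .
\]
\end{theorem}

This section proves sufficiency, and Section \ref{S5} proves necessity.

\subsection{Spin $1/2$: localization out of the Dirac current}

\begin{proposition}\label{DIRAC}
$D(E,\frac12)$ is localizable for every $E>1$.
\end{proposition}

\begin{proof}
We use Dirac's ambient form of his equation \cite{D}. The point to check is that no probability crosses the conformal boundary, also when $1<E\le3/2$.

Let $e_{-1},e_0,\dots,e_3$ be a basis of $\bR^{2,3}$ with $\eta=\mathrm{diag}(-1,-1,1,1,1)$. Then $M$ covers the quadric $X\cdot X=-1$ through
\[
X=\delta^{-1}\Big(\cos t\,e_{-1}+\sin t\,e_0+\sum_ky_ke_k\Big).
\]
Choose $4\times4$ matrices with $\Gamma_A\Gamma_B+\Gamma_B\Gamma_A=2\eta_{AB}$, anti-Hermitian for $A\le0$ and Hermitian for $A\geq1$. All of them are symmetric for the $G$-invariant indefinite form $(u,v):=u^\dagger i\Gamma_{-1}\Gamma_0v$. Write $\slashed X=X^A\Gamma_A$ and $\Gamma^{AB}=\frac12[\Gamma^A,\Gamma^B]$.

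The null vector $Z=-(e_{-1}+ie_0)$ satisfies $X\cdot Z=e^{it}/\delta$ on $M$. On the universal cover of $\{X\cdot X<0\}$ define
\[
\Psi_u(X):=(X\cdot Z)^{-E-1/2}\,\slashed Zu,\qquad u\in\bC^4 .
\]
Let $\cD$ be the span of their translates $(g\Psi)(X)=g\Psi(g^{-1}X)$. Every $\Psi\in\cD$ is homogeneous of degree $-E-\frac12$ and solves $\Gamma^A\partial_A\Psi=0$, because $\slashed Z^2=0$. Since $\delta^{-1}$ is comparable to the Euclidean norm of $X$, we also have
\begin{equation}\label{DEC}
|\Psi|\le C_\Psi\,\delta^{E+1/2}\quad\text{on }M.
\end{equation}

Consider the covariant vector field, tangent to the quadrics,
\begin{equation}\label{JD}
J[\Psi]:=-\tfrac i2(\Psi,\Gamma^{BA}\Psi)\,(X_B\partial_A-X_A\partial_B).
\end{equation}
For a tangent vector $V$ we have $-J[\Psi]\cdot V=(\Psi,i\slashed X\slashed V\Psi)$. This equals $\Psi^\dagger\Psi$ at $X=e_{-1}$, $V=e_0$. By covariance, $J$ is causal and vanishes only where $\Psi$ does. From $\Gamma^{BA}=\Gamma^B\Gamma^A-\eta^{AB}=\eta^{AB}-\Gamma^A\Gamma^B$ and the Dirac equation we get
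\[
\partial_A\big(X_B(\Psi,\Gamma^{BA}\Psi)\big)=(X^A\partial_A\Psi,\Psi)-(\Psi,X^A\partial_A\Psi)=0 ,
\]
as the degree of homogeneity is real. For a field tangent to all the quadrics the ambient and intrinsic divergences agree. So $J[\Psi]$ is conserved.

The Killing fields in (\ref{JD}) are smooth on $\bR\times\cY$ and tangent to its boundary. The volume form of $M$ is $\delta^{-4}$ times that of the cylinder. By (\ref{DEC}), the flux density is $O(\delta^{2E-3})$ on a slice and $O(\delta^{2E-2})$ on a tube $\{\delta=\mathrm{const}\}$. For $E>1$ the first is integrable and the second tends to zero with $\delta$. By Stokes' theorem, the flux through a slice is finite and independent of the slice. It is thus the square of an invariant Hilbert norm on $\cD$.

The derivatives of $g\Psi$ in $g$ obey (\ref{DEC}) locally uniformly. Hence $\cD$ consists of smooth vectors of a unitary representation on its completion. The $\Psi_u$ form a rotation doublet. Time translation by $\alpha$ multiplies $Z$ by $e^{-i\alpha}$ and the range of $\slashed Z$ by $e^{-i\alpha/2}$. It therefore multiplies $\Psi_u$ by $e^{iE\alpha}$, so that $\Psi_u$ has energy $E$. The energy lowering generators $Z\wedge e_k$ annihilate both $Z$ and $\slashed Zu$, and hence $\Psi_u$. The completion is therefore $D(E,\frac12)$, and Proposition \ref{FLUX} applies.
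\end{proof}

\subsection{The other spins: localization out of singletons}
Flato and Fronsdal \cite{FF} obtained the massless particles from two singletons. We replace one singleton by a Dirac particle.

\begin{proposition}\label{SUFF}
$D(E,0)$ is localizable for $E>2$, and $D(E,s)$ is localizable for $s\geq1$ and $E>s+1$.
\end{proposition}

\begin{proof}
Let $E_1>1$. The rotation singlet among the ground states of $D(E_1,\frac12)\otimes D(1,\frac12)$ generates $D(E_1+1,0)$. This is localizable by Proposition \ref{DIRAC} and Lemma \ref{TENS}.

For $s\ge1$, tensor $D(E_1,\frac12)$ with the singleton containing spin $s-\frac12$. Label weight vectors by their energy $e$ and third angular momentum component $m$. In the first factor $e-m\ge E_1-\frac12$, with equality on exactly one line for each $m=\frac12,\frac32,\dots$. In the singleton $e-m\ge\frac12$, with equality on exactly one line for each allowed $m\ge0$. So $e-m\ge E_1$ in the product, and the weight space $(E_1+s,s)$ has one dimension more than the weight space $(E_1+s-1,s-1)$.

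The root vector of weight $(-1,-1)$ therefore annihilates a nonzero vector of weight $(E_1+s,s)$. So do the root vectors of weights $(-1,0)$, $(-1,1)$ and $(0,1)$, since they decrease $e-m$. This vector generates $D(E_1+s,s)$, and Lemma \ref{TENS} applies again.
\end{proof}

\section{Obstructions to localization in anti-de Sitter spacetime}\label{S5}

Let $o$ be the event $t=0$, $\delta=1$, and let $\Sigma$ be the slice $t=0$, which is a hyperbolic $3$-space. The stabilizers $G_o$ and $G_\Sigma$ are both isomorphic to $SL(2,\bC)$ and intersect in the rotation group $SU(2)$. We denote by $a_r\in G_\Sigma$ the translation by the distance $r$ along the third axis, and by $b_\chi\in G_o$ the boost of rapidity $\chi$ along the same axis.

\subsection{Every localization has a current}

\begin{proposition}\label{CUR}
Let $\sA$ be a localization of $U$. There is a continuous causal form $J=(J^\mu)$ on $\cH^\infty$, with values in the tangent space at $o$, such that
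\begin{itemize}
\item[(a)] $J[U_h\psi]=hJ[\psi]$ for $h\in G_o$;
\item[(b)] for $\psi\in\cH^\infty$, the measure $\langle\psi|\sA_\Sigma(\cdot)\psi\rangle$ has the density $J^0[U_g^{-1}\psi]$ at the point $go$, $g\in G_\Sigma$.
\end{itemize}
\end{proposition}
\begin{proof} See Appendix \ref{APP}.\end{proof}

For any causal form, the forms $J^0\pm J^k$ are nonnegative. Hence
\begin{equation}\label{CS}
|J^\mu(\psi,\psi')|^2\le J^0[\psi]\,J^0[\psi'] .
\end{equation}

In the rest of the section we assume that $U=D(E,s)$ is localizable, and $J$ is as in Proposition \ref{CUR}. Let $\Omega_1,\dots,\Omega_{2s+1}$ be an orthonormal basis of ground states, and put $\Omega_j(\chi):=U_{b_\chi}\Omega_j$. The next lemma trades a large distance for an imaginary rapidity.

\begin{lemma}\label{NORM}
The maps $\chi\mapsto\Omega_j(\chi)\in\cH^\infty$ extend holomorphically to $|\Im\chi|<\pi/2$. The function
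\[
N(\theta):=\sum_jJ^0[\Omega_j(i\theta)],\qquad|\theta|<\pi/2,
\]
is even and satisfies $N(0)>0$. If $\theta_r\geq0$ is defined by $\cos\theta_r=1/\cosh r$, then
\begin{equation}\label{INT}
\int_0^\infty N(\theta_r)\,(\cosh r)^{-2E}\sinh^2r\,dr<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The generators of time translations, of $a_r$ and of $b_\chi$ span a copy of $\mathfrak{sl}(2,\bR)$. For it, $\Omega_j$ is a lowest weight vector of weight $E$. With $R$ the suitably normalized raising operator, the usual coherent state formulas read
\[
U_{a_r}\Omega_j=(\cosh\tfrac r2)^{-2E}e^{\tanh(r/2)R}\Omega_j,\qquad
\Omega_j(\chi)=(\cosh\tfrac\chi2)^{-2E}e^{\pm i\tanh(\chi/2)R}\Omega_j ,
\]
where the sign depends on conventions. The vectors $R^k\Omega_j/k!$ have energy $E+k$ and polynomially growing norms, and the topology of $\cH^\infty$ is given by the powers of the energy. So $z\mapsto e^{zR}\Omega_j$ is holomorphic from the unit disc to $\cH^\infty$. This gives the extension.

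A rotation by $\pi$ about the first axis shows that $N$ is even. Since $\tan(\theta_r/2)=\tanh(r/2)$ and $\cos^2(\theta_r/2)=\cosh^2(r/2)/\cosh r$, we have
\[
U_{a_r}^{-1}\Omega_j=(\cosh r)^{-E}\,\Omega_j(\pm i\theta_r).
\]
The sum of the densities of the $\Omega_j$ on $\Sigma$ is rotation invariant. By Proposition \ref{CUR}(b), it equals $(\cosh r)^{-2E}N(\theta_r)$ at distance $r$ from $o$. So the integral (\ref{INT}) equals $(2s+1)/4\pi$.

Suppose that $N(0)=0$. Then $J^\mu(\,\cdot\,,\Omega_j)=0$ by (\ref{CS}). Covariance and analyticity give $J^\mu(\,\cdot\,,\Omega_j(\chi))=0$ in the whole strip. Then $N\equiv0$, contradicting the value of the integral.
\end{proof}

We now bound $N$ from below near $\pi/2$. Only the Lorentz covariance and the causality of $J$ will be used.

\subsection{The minimal tail of a scalar particle}

\begin{proposition}\label{SCAL}
If $s=0$, then $N(\theta)\ge c/\cos^2\theta$ for some $c>0$.
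\end{proposition}

\begin{proof}
The ground state $\Omega$ is fixed by $SU(2)$. So for $h\in G_o$ the vector $\Omega_p:=U_h\Omega$ depends only on the unit timelike vector $p=he_0$. The vector $J(\Omega_p,\Omega_q)$ is fixed by the stabilizer of $(p,q)$, and is therefore a combination of $p$ and $q$. Covariance and Hermiticity give
\begin{equation}\label{KER}
J(\Omega_p,\Omega_q)=k(-p\cdot q)\,(p+q)+i\tilde k(-p\cdot q)\,(p-q),
\end{equation}
with $k,\tilde k$ real. Taking $p=e_0$ shows that $k$ is continuous on $[1,\infty)$, and $2k(1)=N(0)>0$.

\emph{Step 1: $k$ is integrable.} This follows from Castrigiano's maximal kernel theorem \cite{C24}, but a short argument suffices. By (\ref{CS}) with $p=e_0$ and $q^0=\tau$, we have $(1+\tau)|k(\tau)|\le2k(1)\sqrt\tau$. Next apply (\ref{CS}) to $\Omega$ and to the average of $\Omega_q$ over the sphere $q^0=\tau$. For independent uniform points $q,q'$ of this sphere, $-q\cdot q'$ is uniform on $[1,2\tau^2-1]$. Hence
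\[
(1+\tau)^2k(\tau)^2\le\frac{2k(1)\,\tau}{\tau^2-1}\int_1^{2\tau^2-1}k .
\]
Inserting $k=O(\tau^{-1/2})$ gives $k=O(\tau^{-1})$. Inserting this in turn gives $k=O(\tau^{-3/2}\sqrt{\log\tau})$.

\emph{Step 2: a positive definite function.} Fix a future null vector $l$. Use half-space coordinates $(x,z)\in\bR^2\times(0,\infty)$ on the unit hyperboloid, in which
\[
-l\cdot p=\frac1z,\qquad-p\cdot p'=\frac{|x-x'|^2+z^2+z'^2}{2zz'} .
\]
The form $-l\cdot J$ is nonnegative, so its real part $(1/z+1/z')\,k(-p\cdot p')$ is a positive definite kernel. Average it over $x,x'$ in a large square. By Step 1 and dominated convergence, its integral over $x-x'$ is a positive definite kernel in $(z,z')$. This integral is $4\pi\sqrt{zz'}\,\beta(\log(z/z'))$, where
\[
\beta(w):=\cosh\frac w2\int_{\cosh w}^\infty k(\tau)\,d\tau .
\]
So $\beta$ is continuous, even and positive definite on $\bR$, and it is not identically zero. By Bochner's theorem, $\beta(w)=\int\cos(\lambda w)\,\mu(d\lambda)$ for a positive measure $\mu$ of mass $\beta(0)>0$.

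\emph{Step 3: continuation.} Put $K(w):=k(\cosh w)$. For real $\chi$, (\ref{KER}) gives
\[
J^0(\Omega(-\bar\chi),\Omega(\chi))=2\cosh\chi\;K(2\chi).
\]
The left-hand side is holomorphic for $|\Im\chi|<\pi/2$. Thus $K$ extends holomorphically to $|\Im w|<\pi$, and $N(\theta)=2\cos\theta\,K(2i\theta)$. The function
\[
\beta(w)=\cosh\frac w2\,\Big(\beta(0)-\int_0^wK(u)\sinh u\,du\Big)
\]
extends to the same strip. A characteristic function which is holomorphic in such a strip is represented there by its Fourier integral \cite[Theorem 7.1.1]{L}. Hence $\beta(i\phi)=\int\cosh(\lambda\phi)\,\mu(d\lambda)$ is nondecreasing on $[0,\pi)$. It follows that
\[
K(i\phi)\sin\phi=\frac{d}{d\phi}\,\frac{\beta(i\phi)}{\cos(\phi/2)}\ \ge\ \beta(0)\,\frac{\sin(\phi/2)}{2\cos^2(\phi/2)} .
\]
Taking $\phi=2\theta$ we obtain $N(\theta)\ge\beta(0)/(2\cos^2\theta)$.
\end{proof}

\subsection{The minimal tail of a massless particle of spin $s\ge1$}
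For $s\ge1$, $D(s+1,s)$ is the restriction to $G$ of the helicity $s$ ladder representation of the conformal group \cite{MT,AFFS}. We use its standard oscillator realization.
\begin{itemize}
\item $\cH$ consists of the $\psi\in L^2(\bC^2)$ with $\psi(e^{i\alpha}\zeta)=e^{2is\alpha}\psi(\zeta)$.
\item $h\in G_o=SL(2,\bC)$ acts by $\psi\mapsto\psi(h^{-1}\zeta)$, and $b_\chi=\mathrm{diag}(e^{\chi/2},e^{-\chi/2})$.
\item The energy is a harmonic oscillator Hamiltonian, so $\cH^\infty$ is the space $\cS$ of Schwartz functions in $\cH$.
\item $\Omega_j=v_j(\zeta)e^{-|\zeta|^2}$, where the $v_j$ are holomorphic homogeneous polynomials of degree $2s$.
\end{itemize}
The functions $p^\mu:=\zeta^\dagger\sigma^\mu\zeta$ form a null vector. We write $p=\omega(1,l)$, with $\omega=|\zeta|^2$ and $l\in S^2$.

Steps 1 and 2 below show that a part of $J$ cannot couple different directions $l$. This is reminiscent of the Weinberg--Witten theorem \cite{WW}, although no Minkowski translation symmetry is available here.

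\begin{proposition}\label{MASSLESS}
If $s\ge1$ and $E=s+1$, then $N(\theta)\ge c\,(\cos\theta)^{-2s-2}$ for some $c>0$.
\end{proposition}

\begin{proof}
Regard continuous forms on $\cS$ as operators from $\cS$ to the tempered distributions with the same $U(1)$ charge. Let $\mathcal E=\zeta\cdot\partial_\zeta$ and $\bar{\mathcal E}=\bar\zeta\cdot\partial_{\bar\zeta}$, so that $\mathcal E-\bar{\mathcal E}=2s$. The operator $\sd:=\frac12(\mathcal E+\bar{\mathcal E})+1$ generates the dilations
\[
W_\tau\psi(\zeta):=e^\tau\psi(e^{\tau/2}\zeta),
\]
which are unitary and commute with $G_o$. The complexified Lie algebra of $G_o$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The Casimir operators $C_\pm$ of the two summands satisfy $4C_++1=(\mathcal E+1)^2$ and $4C_-+1=(\bar{\mathcal E}+1)^2$, that is,
\[
4C_\pm+1=(\sd\pm s)^2 .
\]
On operators define the commuting maps $uT:=\sd T-T\sd$ and $wT:=\sd T+T\sd$. Let $T$ be a component of a tensor operator for the summand $\pm$. Then
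\begin{align}
u\,(w\pm2s)\,T&=0&&\text{if it has spin }0,\label{SP0}\\
(u^2-1)\big((w\pm2s)^2-1\big)T&=0&&\text{if it has spin }\tfrac12 .\label{SP1}
\end{align}
To see this, let $x$ and $y$ denote left and right multiplication by $\sd\pm s$. Equation (\ref{SP0}) says that $T$ commutes with $C_\pm$. For spin $\frac12$, the formulas $(L+\sigma/2)^2=L^2+\sigma\cdot L+\frac34$ and $(2\sigma\cdot L+1)^2=4L^2+1$ give $\big((x^2-y^2-1)^2-4y^2\big)T=0$. This polynomial equals $((x-y)^2-1)((x+y)^2-1)$, which proves (\ref{SP1}).

\emph{Step 1: $J$ splits into two causal parts.} The $J^\mu$ satisfy (\ref{SP1}) with both signs. For $s\ge1$ the polynomials $(w\pm2s)^2-1$ are coprime, so $u^2J=J$. Thus $J=J_++J_-$ with $uJ_\pm=\pm J_\pm$, which means that
\[
J[W_{-\tau}\psi]=e^{\tau}J_+[\psi]+e^{-\tau}J_-[\psi].
\]
Both parts are Lorentz covariant. Letting $\tau\to\pm\infty$ shows that both are causal.

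As $N(0)>0$, one of the numbers $\sum_jJ^0_\pm[\Omega_j]$ is positive. Let $\mathcal F$ be the Fourier transformation of $\bC^2=\bR^4$, scaled so that it fixes $e^{-|\zeta|^2}$. It multiplies the $\Omega_j$ by a common phase, and conjugates $U_h$ into $U_{(h^\dagger)^{-1}}$ and $\sd$ into $-\sd$. The form $(J^0,-J^1,-J^2,-J^3)(\mathcal F\,\cdot,\mathcal F\,\cdot)$ is therefore again causal and Lorentz covariant. It has the same even function $N$, and its two parts are interchanged. So we may assume that $Q:=J_+^0$ satisfies $\sum_jQ[\Omega_j]>0$. Note that $0\le Q\le J^0$.

\emph{Step 2: $Q$ is diagonal in the direction $l$.} The operators $J_+^\mu p^\nu-J_+^\nu p^\mu$ form a tensor of type $(1,0)\oplus(0,1)$. Let $T$ be a component of either part. It has spin $0$ for one summand, and $uT=2T$ because $[\sd,p^\nu]=p^\nu$. By (\ref{SP0}), $wT=\mp2sT$, and hence $\sd T=(1\mp s)T$. In terms of forms,
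\[
T(W_{-\tau}\psi,\psi')=e^{(1\mp s)\tau}\,T(\psi,\psi').
\]
By (\ref{CS}) for $J_+$, the left-hand side is bounded by $C_{\psi'}Q[W_{-\tau}\psi]^{1/2}=Ce^{\tau/2}$ for all real $\tau$. Since $1\mp s\neq\frac12$, we conclude that $T=0$.

In particular $J_+^kp^0=Qp^k$. So $J_+^k(\psi,\psi')=Q(\psi,l^k\psi')$ for functions compactly supported in $\bC^2\setminus\{0\}$. As $J^k_+$ is Hermitian, multiplication by $l^k$ is symmetric with respect to $Q$ on such functions.

\emph{Step 3: the estimate.} For $U(1)$-invariant Schwartz functions $\varphi=\varphi(\omega,l)$ define
\[
q(\varphi,\varphi'):=\sum_jQ(v_j\varphi,v_j\varphi').
\]
This form is continuous, nonnegative and rotation invariant. The scaling of $Q$ gives
\begin{equation}\label{SC}
q[\varphi(\omega/\epsilon,l)]=\epsilon^{2s+3}q[\varphi].
\end{equation}
Let $\varphi_0,\varphi_0'\in C_c^\infty(0,\infty)$ be functions of $\omega$, and let $f,f'$ be polynomials in $l$. Let $dl$ now be the normalized measure of $S^2$. Step 2 and averaging over rotations yield
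\[
q(f\varphi_0,f'\varphi_0')=q(\varphi_0,\bar ff'\varphi_0')=q(\varphi_0,\varphi_0')\int_{S^2}\bar ff'\,dl .
\]
Sums of such products are dense in $C_c^\infty((0,\infty)\times S^2)$. On that space, therefore,
\begin{equation}\label{DIS}
q[\varphi]=\int_{S^2}q[\varphi(\,\cdot\,,l)]\,dl ,
\end{equation}
where $\varphi(\,\cdot\,,l)$ is regarded as a function of $\omega$ alone.

We claim that (\ref{DIS}) also holds for
\[
\varphi_\theta:=e^{-p^0\cos\theta+ip^3\sin\theta}=e^{-a(l)\omega},\qquad a(l):=\cos\theta-il^3\sin\theta .
\]
Cut off the regions $\omega\gtrsim1/\epsilon$ and $\omega\lesssim\epsilon$ smoothly. The piece removed at large $\omega$ tends to zero in the Schwartz topology. The piece removed at small $\omega$ is the rescaling by $\epsilon$ of a bounded family of test functions, so (\ref{SC}) shows that its $q$-value is $O(\epsilon^{2s+3})$. The same estimates hold for the radial functions $e^{-a(l)\omega}$, uniformly in $l$. This proves the claim.

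Now $\Omega_j(i\theta)=(v_j\circ b_{i\theta}^{-1})\,\varphi_\theta$. The matrix $b_{i\theta}$ belongs to $SU(2)$, so it mixes the $v_j$ unitarily. By (\ref{DIS}) and (\ref{SC}),
\[
N(\theta)\ge q[\varphi_\theta]=\int_{S^2}|a(l)|^{-2s-3}\;q\big[e^{-\omega a(l)/|a(l)|}\big]\,dl .
\]
We have $q[e^{-\omega}]=\sum_jQ[\Omega_j]>0$. By continuity there is $\alpha\in(0,\pi/4)$ such that the last factor is bounded below by a positive constant when $|\arg a|\le\alpha$. This condition holds on the band $|l^3|\le\cos\theta\tan\alpha$. The band has measure $\cos\theta\tan\alpha$, and $|a|\le\sqrt2\cos\theta$ on it. The assertion follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{ADS}}
Sufficiency is given by Propositions \ref{DIRAC} and \ref{SUFF}. Three cases have to be excluded.

If $s=0$ and $E\le2$, Proposition \ref{SCAL} bounds the integrand of (\ref{INT}) from below by $c(\cosh r)^{2-2E}\sinh^2r$. This is not integrable.

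If $s\ge1$ and $E=s+1$, Proposition \ref{MASSLESS} bounds that integrand from below by $c\sinh^2r$. This is not integrable either.

Finally, suppose that the singleton $U=D(1,\frac12)$ is localizable. Then $\sA_\Sigma$ is a covariant POVM on $G_\Sigma/SU(2)$. By (I), the restriction of $U$ to $G_\Sigma$ is contained in a multiple of the regular representation. Each spin occurs at most once in $U$, so this restriction is a direct sum of irreducible representations. Each of them would be square integrable, but $SL(2,\bC)$ has no discrete series \cite{K}. \hfill$\Box$

\section{Discussion}\label{S6}
Covariance under the symmetries of a single slice does not detect the obstructions found here, except for the singletons and the lightest anti-de Sitter scalars. For instance, the de Sitter complementary series has Newton--Wigner operators \cite{YB,RB}. It is the agreement between different slices which selects the particles.

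In $dS_4$ a scalar is localizable exactly for $m^2\ge9/4$. In $AdS_4$, where $m^2=E(E-3)$, it is localizable exactly above the conformally coupled value $E=2$. Among the massless particles of $AdS_4$, namely $D(1,0)$, $D(2,0)$ and $D(s+1,s)$ with $s\geq\frac12$, only the one of spin $\frac12$ is localizable. On the other hand, all massive particles of spin $s\geq1$ are localizable. This includes the range $s+1<E\le s+2$, where the representation is not square integrable and the phase space description of \cite{ED} does not apply.

Some questions remain. We have classified the representations, but not the localizations of a given representation. An explicit current like (\ref{JDS}) for the de Sitter principal series with spin would be desirable. Theorem \ref{ADS} relies on four-dimensional spinor methods, and its analogue in higher dimensions is not addressed here.

\appendix
\section{Proofs of three propositions}\label{APP}

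\noindent\textbf{Proof of Proposition \ref{CAUS}.}
As in \cite{DM}, we build a third slice which contains $\Delta$ and agrees with $S'$ away from the region of influence. In the present geometry this can be done explicitly.

Let $S,S'$ be the graphs of $f,f'$, and regard the POVMs as measures on $\cY$ which vanish on its boundary. The compact set
\[
\hat\Delta:=\{y\in\cY:|f'(y)-f(x)|\ge\dist(x,y)\text{ for some }x\in\Delta\}
\]
contains $\Delta$, and $\hat\Delta\cap\cY^\circ$ is the region of influence. Let $O\supset\hat\Delta$ be open in $\cY$. By compactness, there are a compact neighbourhood $C$ of $\Delta$ and a number $\kappa<1$, larger than the Lipschitz constants of $f$ and $f'$, such that
\[
|f'(y)-f(x)|<\kappa\dist(x,y)\qquad\text{for }x\in C,\ y\in\cY\setminus O .
\]
Define
\[
f_+(y):=\min_{x\in C}\big(f(x)+\kappa\dist(x,y)\big),\qquad
f_-(y):=\max_{x\in C}\big(f(x)-\kappa\dist(x,y)\big),
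\]
and $f_0:=\max(f_-,\min(f',f_+))$. This function is $\kappa$-Lipschitz and lies between $f$ and $f'$. It equals $f$ on $C$ and $f'$ near $\cY\setminus O$. So it is smooth on an open neighbourhood $V$ of $\Delta\cup(\cY\setminus O)$.

Extend $f_0$ to a $\kappa$-Lipschitz function on the sphere and mollify it over the rotation group. This gives smooth $\kappa$-Lipschitz functions $f_k$ converging uniformly to $f_0$. Choose a smooth $\eta:\cY\to[0,1]$ which vanishes on $\Delta\cup(\cY\setminus O)$ and equals $1$ near $\cY\setminus V$. Then $(1-\eta)f_0+\eta f_k$ is smooth, and its gradient is at most $\kappa+|\nabla\eta|\,|f_k-f_0|$. For large $k$ its graph is a slice $S''$. Coherence and normalization give
\[
\sA_S(\Delta)=\sA_{S''}(\Delta)\le I-\sA_{S''}(\cY\setminus O)=I-\sA_{S'}(\cY\setminus O)=\sA_{S'}(O).
\]
Now let $O$ decrease to $\hat\Delta$.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Proposition \ref{FLUX}.}
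The flux through $\Delta\subset S$ is a Hermitian form on $\cD$ with values between $0$ and $\|\psi\|^2$. It is thus represented by a unique operator $0\le\sA_S(\Delta)\le I$. Countable additivity holds on $\cD$ by monotone convergence, and extends to $\cH$ by density and the uniform bound. Normalization and covariance hold by hypothesis. The flux density on the graph of $f$ depends only on $y$, $f(y)$ and $\nabla f(y)$. Since $\nabla f=\nabla f'$ almost everywhere on $\{f=f'\}$, the family is coherent.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Proposition \ref{CUR}.}
\emph{The density on $\Sigma$.} Let $\psi,\psi'\in\cH^\infty$ and $\mu_{\psi,\psi'}:=\langle\psi|\sA_\Sigma(\cdot)\psi'\rangle$. The total variation of this measure is at most $\|\psi\|\,\|\psi'\|$. By covariance, its distributional derivative along a Killing field $Y$ of $\Sigma$ is, up to sign,
\[
\mu_{dU(Y)\psi,\psi'}+\mu_{\psi,dU(Y)\psi'}.
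\]
The Killing fields span every tangent space, and all iterated derivatives are finite measures. By Sobolev's lemma, $\mu_{\psi,\psi'}$ has a smooth density. Its value at $o$ is a continuous, nonnegative, $SU(2)$-invariant form $\varrho_0$ on $\cH^\infty$.

The group $G$ acts transitively on the pairs $(x,\mathsf n)$, where $\mathsf n$ is a future unit timelike vector at $x$, and the stabilizer of $(o,e_0)$ is $SU(2)$. For fixed $\psi\in\cH^\infty$ we can therefore define
\[
\varrho(go,ge_0):=\varrho_0[U_g^{-1}\psi].
\]
This is a smooth function of $(x,\mathsf n)$. It gives the probability density on every slice $g\Sigma$.

\emph{The density on an arbitrary slice.} Let $S$ be the graph of $f$, with future unit normal $\mathsf n_S$, and put $\mu_S:=\langle\psi|\sA_S(\cdot)\psi\rangle$. We claim that $\mu_S$ has density $\varrho(x,\mathsf n_S(x))$.

To compute the derivative of $\mu_S$ at $x$, we may assume by covariance that $x=o$ and that $S$ is tangent to $\Sigma$ there. Then $|f|\le Cr^2$ on the closed ball $B_r\subset\cY$ about the pole. Proposition \ref{CAUS}, applied in both directions, gives for small $r$
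\[
\mu_\Sigma(B_{r-C'r^2})\le\mu_S(B_r)\le\mu_\Sigma(B_{r+C'r^2}).
\]
On $S$, the set $B_r$ lies between geodesic balls of radii $r\pm O(r^2)$. So the ratio of $\mu_S$ to the volume on small geodesic balls about $x$ tends to $\varrho(x,\mathsf n_S(x))$. This limit exists and is finite at every point of $S$. The claim follows from the differentiation theorem for Radon measures.

\emph{Linearity in the normal.} Normalization now reads
\[
\int_{\cY^\circ}\mathcal L(y,f,\nabla f)\,dy=\|\psi\|^2\qquad\text{for all slices},
\]
where $\mathcal L(y,t,v)$ is $\varrho$ times the area element and is smooth for $|v|<1$. The second variation of this constant functional vanishes for all compactly supported variations. In a chart, evaluate it on $\eta(y)\cos(k\,\xi\cdot y)/k$, with $\eta$ a test function, and let $k\to\infty$. We obtain
\[
\int\eta^2\;\partial_v^2\mathcal L(y,f,\nabla f)(\xi,\xi)\,dy=0 .
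\]
Every slope $|v|<1$ is attained at $o$ by some slice. So at $o$ the function
\[
\mathcal L=\sqrt{1-|v|^2}\;\varrho\Big(o,\frac{(1,v)}{\sqrt{1-|v|^2}}\Big)
\]
is affine in $v$. Equivalently, $\varrho(o,\mathsf n)=-J[\psi]\cdot\mathsf n$ for a unique vector $J[\psi]$.

The components of $J[\psi]$ are fixed linear combinations of $\varrho(o,\mathsf n)$ at four independent normals. They are therefore continuous Hermitian forms in $\psi$. The form $J$ is causal because $\varrho\ge0$. Properties (a) and (b) follow from the definition of $\varrho$.\hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{AFFS} E. Angelopoulos, M. Flato, C. Fronsdal, D. Sternheimer, Massless particles, conformal group, and de Sitter universe, Phys. Rev. D 23 (1981) 1278.
\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press (2008).
\bibitem{BKP} V. Burman, C. Krishnan, L. Parajuli, Geodesics from quantum field theory: a case study in AdS, arXiv:2604.05901.
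\bibitem{C17} D.P.L. Castrigiano, Dirac and Weyl fermions -- the only causal systems, arXiv:1711.06556.
\bibitem{C24} D.P.L. Castrigiano, Causal localizations of the massive scalar boson, Lett. Math. Phys. 114 (2024).
\bibitem{C25} D.P.L. Castrigiano, Achronal localization, representations of the causal logic for massive systems, Lett. Math. Phys. 115 (2025).
\bibitem{CDM1} D.P.L. Castrigiano, C. De Rosa, V. Moretti, Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson, arXiv:2501.12699.
\bibitem{CDM2} D.P.L. Castrigiano, C. De Rosa, V. Moretti, Representation of the causal logic for the Dirac system and the electron, arXiv:2607.21266.
\bibitem{Ca} U. Cattaneo, On Mackey's imprimitivity theorem, Comment. Math. Helv. 54 (1979) 629.
\bibitem{DM} C. De Rosa, V. Moretti, Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties, Lett. Math. Phys. 114 (2024), arXiv:2402.13894.
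\bibitem{D} P.A.M. Dirac, The electron wave equation in de-Sitter space, Ann. Math. 36 (1935) 657.
\bibitem{ED} A.M. El Gradechi, S. De Bi\`evre, Phase space quantum mechanics on the anti-de Sitter spacetime and its Poincar\'e contraction, Ann. Phys. 235 (1994) 1, arXiv:hep-th/9210133.
\bibitem{EGPW} M. Enayati, J.-P. Gazeau, H. Pejhan, A. Wang, The de Sitter group and its representations: a window on the notion of de Sitterian elementary systems, arXiv:2201.11457.
\bibitem{E} N.T. Evans, Discrete series for the universal covering group of the $3+2$ de Sitter group, J. Math. Phys. 8 (1967) 170.
\bibitem{FF} M. Flato, C. Fronsdal, One massless particle equals two Dirac singletons, Lett. Math. Phys. 2 (1978) 421.
\bibitem{F} C. Fronsdal, Elementary particles in a curved space. II, Phys. Rev. D 10 (1974) 589.
\bibitem{GGP} B. Gerlach, D. Gromes, J. Petzold, Konstruktion definiter Ausdr\"ucke f\"ur die Teilchendichte des Klein-Gordon-Feldes, Z. Phys. 204 (1967) 1.
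\bibitem{Ha} K.C. Hannabuss, The localizability of particles in de Sitter space, Proc. Cambridge Philos. Soc. 70 (1971) 283.
\bibitem{H} G.C. Hegerfeldt, Remark on causality and particle localization, Phys. Rev. D 10 (1974) 3320.
\bibitem{KK} M. Kalantar, M. Kennedy, Boundaries of reduced $C^*$-algebras of discrete groups, J. Reine Angew. Math. 727 (2017) 247.
\bibitem{K} A.W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press (1986).
\bibitem{L} E. Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin (1970).
\bibitem{MT} G. Mack, I. Todorov, Irreducibility of the ladder representations of $U(2,2)$ when restricted to the Poincar\'e subgroup, J. Math. Phys. 10 (1969) 2078.
\bibitem{M} V. Moretti, On the relativistic spatial localization for massive real scalar Klein--Gordon quantum particles, Lett. Math. Phys. 113 (2023), arXiv:2304.02133.
\bibitem{NW} T.D. Newton, E.P. Wigner, Localized states for elementary systems, Rev. Mod. Phys. 21 (1949) 400.
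\bibitem{P} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press (2002).
\bibitem{PW} T.O. Philips, E.P. Wigner, De Sitter space and positive energy, in \emph{Group Theory and its Applications} (E.M. Loebl, ed.), Academic Press (1968).
\bibitem{RB} T. Raszeja, J.C.A. Barata, Localizability in de Sitter space for 2+1 dimensions, arXiv:2404.18026.
\bibitem{WW} S. Weinberg, E. Witten, Limits on massless particles, Phys. Lett. B 96 (1980) 59.
\bibitem{W} A.S. Wightman, On the localizability of quantum mechanical systems, Rev. Mod. Phys. 34 (1962) 845.
\bibitem{YB} N. Yokomizo, J.C.A. Barata, Localizability in de Sitter space, arXiv:1011.0901.
\end{thebibliography}
\end{document}
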